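# The total curvature of an almost-Riemannian surface with tangency points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrachev, Boscain, Charlot, Ghezzi and Sigalotti conjectured, on numerical evidence, that the total curvature of a generic almost-Riemannian surface outside the ε-neighbourhood of its singular set diverges when tangency points are present. We prove this and compute the expansion up to o(1), with explicit coefficients. This gives an intrinsic Gauss–Bonnet formula and a necessary and sufficient condition for convergence. We also prove a finite-part Gauss–Bonnet formula allowing tangencies of any order, and an Euler number formula for all oriented real-analytic structures.

## 1. Introduction

### Setting

Let $M$ be a closed oriented surface. An oriented almost-Riemannian structure consists of an oriented Euclidean rank-two bundle $E$ and a morphism $\mathfrak f:E\to TM$ such that the module $\Delta=\mathfrak f(\Gamma(E))$ is bracket generating. Let $h=\det\mathfrak f$, computed with any smooth positive area form on $M$. Put
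$$Z=\{h=0\},\qquad M^\pm=\{\pm h>0\}.$$
Off $Z$ the structure is Riemannian, with curvature $K$. The signed area $dA_s$ is $\pm$ the Riemannian area on $M^\pm$. Let $d$ be the almost-Riemannian distance, and set
$$M_\varepsilon=\{d(\cdot,Z)>\varepsilon\},\qquad I(\varepsilon)=\int_{M_\varepsilon}K\,dA_s .$$

Condition (H0) requires that $Z$ be an embedded curve, that the points where $\Delta+[\Delta,\Delta]$ has rank one be isolated, and that the step be at most 3. These isolated points are the *tangency points*, and they form a finite set $\mathcal T$.

By [1], (H0) is generic. Under (H0), $dh\ne0$ on $Z$, and $\Delta$ is transverse to $Z$ off $\mathcal T$. Near $q\in\mathcal T$ there are coordinates centred at $q$ and an orthonormal frame
$$\partial_x,\quad f\partial_y,\qquad f=(y-x^2\psi(x))e^{\xi(x,y)},\quad \psi(0)>0. \tag{1}$$
As in [2, §5.3], put $\tau_q=1$ if the side $\{f<0\}$ is $M^+$, and $\tau_q=-1$ otherwise.

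### Known results

Agrachev, Boscain and Sigalotti [1] proved that $I(\varepsilon)\to2\pi(\chi(M^+)-\chi(M^-))$ if (H0) holds and $\mathcal T=\emptyset$. Boscain and Sigalotti [6] treated domains with boundary. Under (H0), Agrachev, Boscain, Charlot, Ghezzi and Sigalotti [2] proved that the Euler number of $E$ is
$$e(E)=\chi(M^+)-\chi(M^-)+\sum_{q\in\mathcal T}\tau_q. \tag{2}$$
They also recovered $2\pi e(E)$ as a "3-scale integral" of $K$. This is an iterated limit in three parameters, taken after removing non-intrinsic boxes around the tangency points.

Their simulations suggested that $I(\varepsilon)$ itself diverges in general. Boscain, Charlot and Ghezzi [5, §1] record this as a conjecture and an open question; see also the survey [8]. To our knowledge it has remained open. Saji, Umehara and Yamada [9] proved analogues of (2) in all even dimensions, for bundle maps with Morin singularities.

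### New results

For $q\in\mathcal T$ define, in the coordinates (1),
$$\kappa_q=f_y(0,0)>0,\qquad a_q=\frac{f_{xxx}(0,0)}{3f_{xx}(0,0)} .$$
Both $\kappa_q$ and $a_q^2$ are intrinsic:

- Take a section of $E$ whose value at $q$ is a unit vector of $\ker\mathfrak f_q$. Its image is a vector field vanishing at $q$, whose linearization acts on $T_qM/\Delta(q)$ by $\pm\kappa_q$.
- A unit-speed geodesic through $q$ has $x=\pm t+O(t^5)$ and $y=O(t^5)$. Since $K=-f\,(1/f)_{xx}$, along it $K=-6t^{-2}\mp4a_qt^{-1}+O(1)$.

Let $S$ be the lemniscatic sine, defined by $S''=-2S^3$, $S(0)=0$, $S'(0)=1$. Its first positive zero is $\varpi=2\int_0^1(1-s^4)^{-1/2}ds=2.622\ldots$ Define
$$\Lambda=\int_0^\varpi\Big(\frac{\varpi^2}{\theta^2S(\theta)}-\frac{\varpi^2}{\theta^3}-\frac1{\varpi-\theta}\Big)d\theta,\qquad c_0=2\log(3\varpi^2)+4\Lambda+\pi-\frac32 .$$
The integrand is bounded.

**Theorem A.** *Under (H0), as $\varepsilon\to0$,*
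$$
\begin{aligned}
I(\varepsilon)={}&2\pi\big(\chi(M^+)-\chi(M^-)\big)\\
&+\sum_{q\in\mathcal T}\tau_q\left[\frac4{\kappa_q\varepsilon}+\frac{\sqrt3\,\pi}{2\varpi\sqrt{\kappa_q\varepsilon}}+\frac1{\varpi^2}\Big(2\log\frac1{\kappa_q\varepsilon}+c_0-\frac{9\pi^2a_q^2}{8\kappa_q^2}\Big)\right]+o(1).
\end{aligned}
$$

The coefficient of $\log(1/\varepsilon)$ is topological: it equals $2\varpi^{-2}\sum\tau_q$.

**Corollary.** *Assume (H0).*

1. *$I(\varepsilon)$ has a finite limit if and only if*
$$\sum\tau_q=\sum\tau_q\kappa_q^{-1/2}=\sum\tau_q\kappa_q^{-1}=0.$$
2. *Among structures with $\mathcal T\neq\emptyset$, there is an open dense set on which $\varepsilon I(\varepsilon)$ has a nonzero limit. Thus the divergence conjecture holds.*
3. *Every real number equals $\lim I(\varepsilon)$ for some structure on the torus with $E$ trivial. So even when the limit exists, it need not be $2\pi e(E)$.*

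The next two theorems relax (H0). The first shows that a smooth cut-off in one parameter behaves much better than the metric cut-off.

**Theorem B.** *Assume only that $dh\neq0$ on $Z$, and put $J(\eta)=\int_{|h|>\eta}K\,dA_s$. There is a constant $c$ such that*
$$J(\eta)=\frac c\eta+2\pi e(E)+O(\eta).$$
*In particular $2J(2\eta)-J(\eta)\to2\pi e(E)$, whichever area form is used to define $h$.*

For any $q\in M$, take $V\in\Delta$ with $V(q)\ne0$, and let $k\geq 0$ be least with $V^kh(q)\ne0$. Put $\sigma(q)=\operatorname{sign}V^kh(q)$ if $k$ is even, and $\sigma(q)=0$ if $k$ is odd. Section 7 shows that $\sigma$ is well defined.

**Theorem C.** *For every oriented real-analytic almost-Riemannian structure,*
$$e(E)=\chi_c(\{\sigma=1\})-\chi_c(\{\sigma=-1\}),$$
*where $\chi_c$ is the additive Euler characteristic, for which an open $j$-cell counts $(-1)^j$. The same formula holds for smooth structures with $dh\neq0$ on $Z$.*

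Under (H0) this is (2). In the analytic case, $Z$ may have crossings, cusps, isolated points and multiple components.

Sections 2–6 prove Theorems A and B and the Corollary. We use the standard facts that short minimizers exist and satisfy the Pontryagin maximum principle.

## 2. Transgression and localization

We use Chern's transgression argument. Let $V_1,V_2$ be the image of a positive orthonormal frame of $E$. Off $Z$, let $\omega^1,\omega^2$ be the dual coframe, and write $[V_1,V_2]=c_1V_1+c_2V_2$. The Levi-Civita connection form is $c_1\omega^1+c_2\omega^2$, and its differential is $K\,dA_s$. For a frame $\partial_x,f\partial_y$ this form is $-(1/f)_x\,dy$.

Choose a smooth metric connection on $E$, with curvature form $\Omega$. Its difference with the Levi-Civita connection is a global 1-form $\beta$ on $M\setminus Z$, and
$$K\,dA_s=\Omega+d\beta,\qquad\int_M\Omega=2\pi e(E). \tag{3}$$
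By Cramer's rule, $hc_i$ and $h\omega^i$ are smooth. Hence $h^2\beta$ extends smoothly to $M$.

**Proof of Theorem B.** Orient $\{h=t\}$ as the boundary of $\{h>t\}$. The function $m(t)=\int_{h=t}h^2\beta$ is smooth near $0$. By Stokes' theorem,
$$J(\eta)=\int_{|h|>\eta}\Omega+\frac{m(\eta)-m(-\eta)}{\eta^2}=2\pi e(E)+\frac{2m'(0)}\eta+O(\eta).\qquad\blacksquare$$

Assume (H0) from now until Section 7. Around each $q\in\mathcal T$, take a box
$$B_q=[-\delta_1,\delta_1]\times[-\delta^2,\delta^2]$$
in the coordinates (1). We fix $\delta_1$ small and let $\delta$ be small compared with $\delta_1$. Then the boxes are disjoint, shortest curves from $Z$ to points of $B_q$ stay in the chart, and $Z$ meets $\partial B_q$ only in the interior of the top side. Constants denoted by $C$ do not depend on $\delta$ or $\varepsilon$.

Put $g=(1/f)_x$ and
$$\ell_\varepsilon(y)=\int_{\{|x|\le\delta_1,\ (x,y)\in M_\varepsilon\}}g_x\,dx-\big[g(x,y)\big]_{x=-\delta_1}^{x=\delta_1},\qquad L_q(\varepsilon)=\int_{-\delta^2}^{\delta^2}\ell_\varepsilon(y)\,dy .$$

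**Lemma 1.** *For fixed $\delta$, $\ I(\varepsilon)=2\pi e(E)+\sum_q\tau_qL_q(\varepsilon)+o(1)$.*

*Proof.* Replacing $x$ by $-x$ if necessary, assume the charts are positively oriented. Choose the smooth connection so that the frames (1) are parallel near the boxes. There $\beta=\tau_q\,g\,dy$ and $K\,dA_s=\tau_q\,g_x\,dx\wedge dy$.

Apply (3) and Stokes' theorem to $M_\varepsilon\setminus\bigcup B_q$. The integral of $\Omega$ tends to $2\pi e(E)$. The horizontal sides of the boxes contribute nothing. The vertical sides of $B_q$, together with the curvature integral over $M_\varepsilon\cap B_q$, give $\tau_qL_q$. It remains to show that the arcs of $\partial M_\varepsilon$ outside the boxes contribute $o(1)$.

Along a compact arc or a circle of $Z\setminus\mathcal T$, the normal exponential map gives coordinates $(t,z)$ with $d(\cdot,Z)=|t|$. In these coordinates there is an orthonormal frame $\partial_t,\ k(t,z)\partial_z$, with $k/t$ smooth and nowhere zero (see [1]). Therefore
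$$\beta=c(z)\,t^{-2}dz+\text{a smooth 1-form}.$$
The arcs $t=\varepsilon$ and $t=-\varepsilon$ have opposite orientations. Unless they are closed, they end on top sides of boxes. Such a side is a geodesic crossing $Z$ transversally. It satisfies $\dot z=k^2p_z=O(t^2)$, so it has the form $z=z_0+O(t^3)$.

The $z$-ranges of the two arcs thus differ by $O(\varepsilon^3)$. Their total contribution is $\varepsilon^{-2}O(\varepsilon^3)+O(\varepsilon)=o(1)$. ∎

**Normalization.** Fix $q$. Multiply all distances by $\kappa_q$, and use the coordinates $\kappa_qx$ and $\kappa_q^2y/\psi(0)$. The form $g\,dy$ is unchanged, and $\varepsilon$ becomes $\kappa_q\varepsilon$. So in Sections 3–5 we may assume
$$\psi(0)=1,\qquad\xi(0,0)=0,\qquad b:=\psi'(0)+\xi_x(0,0)=a_q/\kappa_q .$$
Write $L_q=L^{\rm up}+L^{\rm low}$ for the contributions of $y>0$ and $y<0$.

**Lemma 2.** *Let an admissible curve of length at most $\varepsilon$ join $(x_0,y_0)\in Z$ to $(x,y)\in B_q$, and put $s=\sqrt{\max(y,0)}$. Then $|x_0|\le C(s+\varepsilon^{3/2})$. Along the curve, $|f|\le C\varepsilon(s+\varepsilon)$, and the second coordinate varies by at most $C\varepsilon^2(s+\varepsilon)$.*

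*Proof.* At unit speed, $|\dot x|\le1$ and $|\dot y|\le|f|$. Since $|f_x|\le C(|x|+|f|)$, we have $|\dot f|\le C(|x_0|+\varepsilon+|f|)$. Gronwall's inequality gives $|f|\le C\varepsilon(|x_0|+\varepsilon)$. So the second coordinate varies by at most $C\varepsilon^2(|x_0|+\varepsilon)$.

As $y_0=x_0^2\psi(x_0)$, it follows that $x_0^2\le C(s^2+\varepsilon^2|x_0|+\varepsilon^3)$. This gives the bound on $x_0$, and then the other two bounds. ∎

## 3. The upper half of the box

**Proposition 3.** $\ \limsup_{\varepsilon\to0}|L^{\rm up}(\varepsilon)+2/\varepsilon|\le C\delta$.

*Proof.* Let $\phi$ be the local inverse of $x\mapsto x\sqrt{\psi(x)}$. At height $y=s^2$, the zeros of $f$ are $x_\pm=\phi(\pm s)$. Put
$$w=x_+-x_-\asymp s,\qquad\rho(x,y)=\min_\pm|x-x_\pm|.$$
Clearly $d(\cdot,Z)\le\rho$.

*Step 1: replacing the distance by $\rho$.* Suppose $d((x,y),Z)\le\varepsilon$, and let $N$ be a large constant. If $s\le N\varepsilon^{3/2}$, Lemma 2 gives $\rho\le\varepsilon+C\varepsilon^{3/2}$.

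If $s>N\varepsilon^{3/2}$, Lemma 2 shows that a shortest curve stays at height at least $s^2/2$. There $|dx_\pm/dy|\le C/s$, so along the curve
$$\Big|\frac d{dt}\big(x-x_\pm(y)\big)\Big|\le\sqrt{1+f^2(dx_\pm/dy)^2}\le1+C\frac{\varepsilon^2(s+\varepsilon)^2}{s^2}.$$
Hence $\rho\le\varepsilon+C\varepsilon^3(s+\varepsilon)^2/s^2$. In both cases $\rho\le2\varepsilon$ for small $\varepsilon$.

On $\{\varepsilon<\rho\le2\varepsilon\}$ we have $|f|\asymp|x-x_+||x-x_-|\ge\varepsilon(s+\varepsilon)/C$ and $|f_x|\le C(s+\varepsilon)$. Thus
$$|g_x|=\Big|\frac{2f_x^2}{f^3}-\frac{f_{xx}}{f^2}\Big|\le\frac C{\varepsilon^3(s+\varepsilon)}.$$
Replacing $M_\varepsilon$ by $\{\rho>\varepsilon\}$ therefore changes $L^{\rm up}$ by at most
$$C\varepsilon^3\varepsilon^{3/2}\varepsilon^{-4}+C\int_{N\varepsilon^{3/2}}^\delta\frac{s+\varepsilon}s\,ds\le C(\sqrt\varepsilon+\delta).$$

*Step 2: the integral for $\rho$.* We can write $f=(x-x_+)(x-x_-)/Q(x,s)$ with $Q$ smooth and nonzero. Newton interpolation of $Q$ at $x_\pm$ gives
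$$\frac1f=\frac{c_+}{x-x_+}+\frac{c_-}{x-x_-}+R(x,s),\qquad c_\pm=\frac1{f_x(x_\pm,y)},$$
with $R$ smooth.

A horizontal slice of $\{\rho\le\varepsilon\}$ is one interval if $w\le2\varepsilon$, and two intervals otherwise. Each removed interval $[x',x'']$ contributes $g(x',y)-g(x'',y)$ to $\ell_\varepsilon(y)$. In both cases the total is
$$-(c_--c_+)\,k_\varepsilon(w)+O(\varepsilon),\qquad k_\varepsilon(w)=\frac1{\max(w-\varepsilon,\varepsilon)^2}-\frac1{(w+\varepsilon)^2}.$$

The function $n(s)=-2s/f_x(\phi(s),s^2)$ is smooth, with $n(0)=1$, and $(c_--c_+)\,dy=(n(s)+n(-s))\,ds$. Since $w=2s+O(s^3)$ is smooth and odd in $s$, this form equals $(1+O(w^2))\,dw$. Finally,
$$\int_0^\infty k_\varepsilon\,dw=\frac2\varepsilon,\qquad0\le k_\varepsilon\le\frac{C\varepsilon}{(w+\varepsilon)^3}.$$
For fixed $\delta$, the integral for $\rho$ is therefore $-2/\varepsilon+o(1)$. ∎

## 4. The distance in the lower half of the box

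Here we perturb the nilpotent approximation, as was done in [4, 5] to study cut loci. Put $x=\varepsilon X$ and $y=-\varepsilon^3u$, and divide lengths by $\varepsilon$. An orthonormal frame is then $\partial_X,\ G\partial_u$, where
$$G=\big(\varepsilon u+X^2\psi(\varepsilon X)\big)e^{\xi(\varepsilon X,-\varepsilon^3u)}=X^2+\varepsilon(u+bX^3)+O(\varepsilon^2). \tag{4}$$
The function $G$ is smooth in $(\varepsilon,X,u)$, including at $\varepsilon=0$. Unit-speed normal geodesics are the trajectories of $H=\frac12(p^2+\lambda^2G^2)$ on the level $H=\frac12$, where $(p,\lambda)$ is dual to $(X,u)$. For $u>0$, let $D_\varepsilon(X,u)$ be the rescaled distance from $Z$.

### The model

We have $S'^2=1-S^4$, $\ S(\varpi-\theta)=S(\theta)$ and $S(\theta)=\theta+O(\theta^5)$. The beta integral $\int_0^\varpi S^n=\frac12B(\frac{n+1}4,\frac12)$ gives
$$\int_0^\varpi S=\frac\pi2,\qquad\int_0^\varpi S^2=\frac\pi\varpi,\qquad\int_0^\varpi S^5=\frac\pi4. \tag{5}$$

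For $\varepsilon=0$, let $D_0$ be the distance from the origin. The geodesics from the origin with $\lambda>0$ are
$$X=\pm\lambda^{-1/2}S(\theta),\qquad u=\lambda^{-3/2}\int_0^\theta S^4=\frac{\theta-SS'}{3\lambda^{3/2}},\qquad\theta=\sqrt\lambda\,t. \tag{6}$$
They minimize exactly up to their first return to $X=0$, that is, for $\theta\le\varpi$ [4, Proposition 2].

The Jacobian of (6) with respect to $(\lambda^{-1/2},\theta)$ is $\pm\lambda^{-3/2}(S-\theta S')$. It is nonzero for $0<\theta\le\varpi$, because $(S-\theta S')'=2\theta S^3$. The same computation shows that $|X|^3/u$ decreases from $\infty$ to $0$ on this range of $\theta$. Hence a point with $u>0$ is reached by one minimizer if $X\ne0$, and by two if $X=0$. None of these minimizers ends at a conjugate point.

In $u>0$, the set $\{D_0\le1\}$ is $\{|X|<1,\ u\le U(|X|)\}$, where the function $U$ is given parametrically by
$$X=\frac{S(\theta)}\theta,\qquad U=\frac{\theta-SS'}{3\theta^3},\qquad0<\theta\le\varpi. \tag{7}$$
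We have $U(1)=0$ and $dU/dX=-S'/\theta^2$. Near $\theta=\varpi$, we have $1+X=\varpi/\theta+O(X^5)$ and $\theta-SS'=\varpi+O(X^5)$. Thus $U$ extends smoothly across $0$, and
$$U(X)=u_0(1+X)^3+O(X^5),\qquad u_0=\frac1{3\varpi^2}. \tag{8}$$

### The perturbation

Parametrize $Z$ by $(X,u)=(\varepsilon\zeta,-\varepsilon\zeta^2\psi(\varepsilon^2\zeta))$. A covector with $H=\frac12$ annihilates $TZ$ exactly when
$$p=\pm1,\qquad\lambda\zeta\big(2\psi(\varepsilon^2\zeta)+\varepsilon^2\zeta\psi'(\varepsilon^2\zeta)\big)=\pm1 .$$
The bracket is close to $2$, since $\varepsilon^2\zeta$ is the original coordinate $x$. For $\lambda$ in a compact subset of $(0,\infty)$ and small $\varepsilon$, there is therefore a unique solution $\zeta=\pm1/(2\lambda)+O(\varepsilon^2)$, and it is smooth in $(\varepsilon,\lambda)$.

Let $\mathcal E^\pm_\varepsilon(\lambda,t)$ be the point at time $t$ on the trajectory with these initial data. It is smooth in $(\varepsilon,\lambda,t)$, and it equals (6) at $\varepsilon=0$.

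Fix $P_*=(X_*,u_*)$ with $u_*>0$. For each sign with $\pm X_*\ge0$, the implicit function theorem solves $\mathcal E^\pm_\varepsilon(\lambda,t)=P$ near the data of the model minimizer, for $(\varepsilon,P)$ near $(0,P_*)$. Call the resulting time $t^\pm_\varepsilon(P)$. It is smooth in $(\varepsilon,P)$.

**Lemma 4.**

(a) *For $P$ near $P_*$ and small $\varepsilon>0$, $\ D_\varepsilon(P)=\min t^\pm_\varepsilon(P)$, the minimum being over the signs with $\pm X_*\geq 0$. In particular $D_\varepsilon\to D_0$ on $\{u>0\}$.*

(b) *The function $D_\varepsilon$ is strictly increasing in $u$. Hence $\{u>0,\ D_\varepsilon\le1\}$ has the form $\{0<u\le U_\varepsilon(X)\}$. This set is bounded uniformly in $\varepsilon$.*

*Proof.* A shortest curve from $Z$ to a point with $u>0$ ends at a Riemannian point. It is therefore normal, and its initial covector annihilates $TZ$. Along it,
$$\dot u=\lambda G^2,\qquad\dot\lambda=-\lambda^2GG_u,\qquad|\lambda G|\le1 .$$
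So $\lambda$ has constant sign. The curve starts in $u\le0$, so $\lambda>0$.

(a) Clearly $D_\varepsilon\le\min t^\pm_\varepsilon$. Take $\varepsilon_n\to0$, $P_n\to P_*$, and shortest curves from $Z$ to $P_n$. Their lengths are bounded, so by Lemma 2 they stay in a fixed bounded set of the $(X,u)$-plane.

On this set $G_u=O(\varepsilon_n)$, so $\lambda$ varies along each curve by a factor $e^{O(\varepsilon_n)}$. Also $\dot u\le\min(C\lambda,1/\lambda)$, while $u$ increases by at least $u_*/2$. Hence the initial values of $\lambda$ stay in a compact subset of $(0,\infty)$, and the curves belong to the families $\mathcal E^\pm_{\varepsilon_n}$.

A subsequence converges to a trajectory (6) ending at $P_*$, of length at most $D_0(P_*)$. This is a model minimizer. By the uniqueness in the implicit function theorem, $D_{\varepsilon_n}(P_n)=t^\pm_{\varepsilon_n}(P_n)$ for one of the allowed signs, for large $n$ in the subsequence. So no sequence can violate (a).

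(b) Let $P'$ be a point shortly before $P$ on a shortest curve to $P$. Then $D_\varepsilon\le D_\varepsilon(P')+\operatorname{dist}(P',\cdot)$, with equality at $P$. The right side is smooth near $P$, with $u$-derivative $\lambda>0$ at $P$. So $D_\varepsilon$ drops strictly when $u$ is decreased slightly. A continuous function with this property at every point is strictly increasing. Boundedness follows from Lemma 2. ∎

Now take $P_*=(0,u_0)$. For small $r>0$, the equations $t^\pm_\varepsilon(X,u)=1$ define graphs $u=U_\varepsilon^\pm(X)$ over $[-r,r]$, smooth in $(\varepsilon,X)$. By Lemma 4, $U_\varepsilon=\max(U_\varepsilon^+,U_\varepsilon^-)$ on $[-r,r]$. We fix such an $r$.

**Lemma 5.** *Put $\gamma_\pm=\varpi^{-2}\big(\frac14+\frac\pi6\pm\frac{\pi b}4\big)$. In $C^1[-r,r]$,*
$$U^\pm_\varepsilon(\pm X)=U(X)+\varepsilon V_\pm(X)+O(\varepsilon^2),$$
*where $V_\pm$ is smooth, $V_\pm(0)=3u_0\gamma_\pm$ and $V_\pm'(0)=12u_0\gamma_\pm$. The two graphs cross at*
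$$X_c=-\frac{\pi b}{4\varpi^2}\,\varepsilon+O(\varepsilon^2).$$
*We have $U_\varepsilon=U_\varepsilon^+$ to the right of $X_c$, and $U_\varepsilon=U_\varepsilon^-$ to the left.*

*Proof.* On $H=\frac12$, elapsed time equals the action $\int p\,dX+\lambda\,du$. For a family of trajectories from $P_0$ to $P$, varying the action gives
$$\delta t=\langle(p,\lambda)(t),\delta P\rangle-\langle(p,\lambda)(0),\delta P_0\rangle-\delta\varepsilon\int_0^t\partial_\varepsilon H\,dt. \tag{9}$$
For fixed $\varepsilon$, the middle term vanishes by transversality. So the differential of $t_\varepsilon^\pm$ is the final covector. Since $G=O(\varepsilon)$ on $X=0$, we get
$$\partial_Xt^\pm_\varepsilon(0,u)=\mp1+O(\varepsilon^2). \tag{10}$$

Next fix $P=(0,u)$ and differentiate in $\varepsilon$ at $0$. The model trajectory has length $D=(u/u_0)^{1/3}$ and $\lambda=\varpi^2/D^2$. The initial point moves with velocity $(\pm\frac1{2\lambda},-\frac1{4\lambda^2})$. Its pairing with $(\pm1,\lambda)$ is $\frac1{4\lambda}$.

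By (4), $\partial_\varepsilon H=\lambda^2X^2(u+bX^3)$. Along the trajectory, $X(D-t)=X(t)$ and $u(t)+u(D-t)=\varpi/(3\lambda^{3/2})$. Hence (5) gives
$$\int_0^D\lambda^2X^2u\,dt=\frac\pi{6\lambda},\qquad\int_0^D\lambda^2X^5\,dt=\pm\frac\pi{4\lambda}.$$
By (9),
$$t^\pm_\varepsilon(0,u)=D-\varepsilon\gamma_\pm D^2+O(\varepsilon^2).$$
By smoothness, this expansion can be differentiated in $u$.

Where $t_\varepsilon^\pm(0,u)=1$, we have $D=1+\varepsilon\gamma_\pm+O(\varepsilon^2)$. Therefore
$$u=u_0(1+3\varepsilon\gamma_\pm)+O(\varepsilon^2),\qquad\partial_ut^\pm_\varepsilon=\frac{1-4\varepsilon\gamma_\pm}{3u_0}+O(\varepsilon^2).$$
Together with (10), this gives $V_\pm(0)$ and $V_\pm'(0)$. The slopes of the two graphs are close to $\pm3u_0$. They therefore cross once, at $X_c=-\varepsilon(\gamma_+-\gamma_-)/2+O(\varepsilon^2)$. ∎

## 5. The integral over the lower half

**Proposition 6.** *As $\varepsilon\to0$,*
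$$L^{\rm low}(\varepsilon)=\frac6\varepsilon+\frac{\sqrt3\,\pi}{2\varpi\sqrt\varepsilon}+\frac1{\varpi^2}\Big(2\log\frac1\varepsilon+c_0-\frac{9\pi^2b^2}8\Big)-2\pi+o(1).$$

*Proof.* For $y<0$, the function $g$ is smooth on the whole slice. So $\ell_\varepsilon(y)$ is minus the integral of $g_x$ over the removed part of the slice. After rescaling,
$$L^{\rm low}=\int_0^\infty\Big(\int_{\{X:\,u\le U_\varepsilon(X)\}}(1/G)_{XX}\,dX\Big)du,$$
as an iterated integral. For $0<X<1$, and for positive $W\in C^1[0,r]$, define
$$A(X)=2\int_X^1\frac{U'(v)}{v^3}\,dv,\qquad F[W]=\int_0^r\frac{2XW'(X)}{(X^2+\varepsilon W(X))^2}\,dX .$$

*Step 1: reduction to a line integral.* On $|X|>r$ the integrand is uniformly bounded. By Lemma 4 and dominated convergence, this region contributes $12\int_r^1UX^{-4}dX+o(1)$.

On $|X|\le r$, apply Green's formula to $\{\eta\le u\le U_\varepsilon(X)\}$ and let $\eta\to0$. The bottom side contributes nothing. The vertical sides contribute $-4U(r)/r^3+o(1)$. The graph contributes $\int_{-r}^rG_XG^{-2}U_\varepsilon'\,dX$. Integration by parts gives
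$$12\int_r^1UX^{-4}dX-\frac{4U(r)}{r^3}=2A(r).$$

On the graph, $u$ is bounded above and away from $0$. There (4) gives
$$G=(X^2+\varepsilon u)\big(1+O(\varepsilon|X|+\varepsilon^3)\big),\qquad G_X=2X+O(\varepsilon X^2+\varepsilon^2).$$
Hence $G_X/G^2=2X/(X^2+\varepsilon u)^2+O(\varepsilon/(X^2+\varepsilon))$. The error integrates to $O(\sqrt\varepsilon)$. Thus
$$L^{\rm low}=\int_{-r}^r\frac{2XU_\varepsilon'}{(X^2+\varepsilon U_\varepsilon)^2}\,dX+2A(r)+o(1). \tag{11}$$

*Step 2: moving the corner to $X=0$.* Put $W_\pm(X)=U_\varepsilon^\pm(\pm X)$. The integral in (11) differs from $F[W_+]+F[W_-]$ only through the branch used between $X_c$ and $0$. On that interval $X=O(\varepsilon)$, $\ U^\pm_\varepsilon=u_0+O(\varepsilon)$ and $(U_\varepsilon^\pm)'=\pm3u_0+O(\varepsilon)$. The difference is therefore
$$\int_{X_c}^0\frac{2X\cdot6u_0}{\varepsilon^2u_0^2}\,dX+o(1)=-\frac{6X_c^2}{\varepsilon^2u_0}+o(1)=-\frac{9\pi^2b^2}{8\varpi^2}+o(1). \tag{12}$$

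*Step 3: replacing $W_\pm$ by $U$.* Differentiate $F$ along the segment from $U$ to $W_\pm$, and substitute $X=\sqrt\varepsilon\,v$. Lemma 5 and dominated convergence give
$$F[W_\pm]-F[U]\longrightarrow\int_0^\infty\Big(\frac{2vV_\pm'(0)}{(v^2+u_0)^2}-\frac{4vU'(0)V_\pm(0)}{(v^2+u_0)^3}\Big)dv=12\gamma_\pm-9\gamma_\pm=3\gamma_\pm .$$
Combining this with (11) and (12),
$$L^{\rm low}=2\big(F[U]+A(r)\big)+\frac1{\varpi^2}\Big(\frac32+\pi-\frac{9\pi^2b^2}8\Big)+o(1). \tag{13}$$

*Step 4: expansion of $A$.* In the parametrization (7),
$$
\begin{aligned}
A&=\int_0^\theta\Big(\frac{2S'(t)^2}{S(t)^3}-\frac{2S'(t)}{tS(t)^2}\Big)dt\\
&=-\frac{S'}{S^2}+\frac2{\theta S}-\frac1{\theta^2}-2\int_0^\theta S+2\int_0^\theta\Big(\frac1{t^2S(t)}-\frac1{t^3}\Big)dt .
\end{aligned}
$$
To check the second equality, differentiate using $S''=-2S^3$, and note that both sides tend to $0$ as $\theta\to0$.

Put $\theta=\varpi-\nu$ and let $\nu\to0$. By (5) and the definition of $\Lambda$,
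$$A=\frac1{\nu^2}+\frac2{\varpi\nu}+\frac1{\varpi^2}-\pi+\frac2{\varpi^2}\Big(\Lambda+\log\frac\varpi\nu\Big)+o(1).$$
Since $\varpi/\nu=1/X+1+O(X^3)$, this becomes
$$A=\varpi^{-2}\big(X^{-2}+4X^{-1}-2\log X+4+2\Lambda\big)-\pi+o(1).$$

Let $z=X\sqrt{u_0/U(X)}$, which is a coordinate on $[0,r]$ for small $r$. By (8), $z^{-2}+z^{-1}=X^{-2}+4X^{-1}+\frac92+O(X)$. Hence, as $z\to0$,
$$A=\varpi^{-2}\big(z^{-2}+z^{-1}-2\log z+2\Lambda-\tfrac12\big)-\pi+o(1). \tag{14}$$

*Step 5: the model integral.* Put $\mu=\varepsilon u_0$ and $\Phi(v)=v^4/(1+v^2)^2$. The integrand of $F[U]$ equals $-\Phi(z/\sqrt\mu)\,dA$. Integrating by parts,
$$F[U]+A(r)=\int_0^{z(r)}A\;d\big[\Phi(z/\sqrt\mu)\big]+o(1).$$
The measure $d\Phi$ is a probability measure on $(0,\infty)$, with
$$\int v^{-2}d\Phi=1,\qquad\int v^{-1}d\Phi=\frac\pi4,\qquad\int2\log v\;d\Phi=\int_0^12t\log\frac t{1-t}\,dt=1 .$$

Insert (14). Its remainder is bounded and tends to $0$ at $z=0$, so it contributes $o(1)$. Extending the integrals of the explicit terms to $z=\infty$ costs $O(\mu)$. We obtain
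$$F[U]+A(r)=\frac1{\varpi^2}\Big(\frac1\mu+\frac\pi{4\sqrt\mu}+\log\frac1\mu+2\Lambda-\frac32\Big)-\pi+o(1).$$
Substituting $\mu=\varepsilon/(3\varpi^2)$ and using (13) proves the proposition. ∎

## 6. Proofs of Theorem A and the Corollary

**Proof of Theorem A.** Add Propositions 3 and 6. Undo the normalization by replacing $\varepsilon$ with $\kappa_q\varepsilon$ and $b$ with $a_q/\kappa_q$, and insert the result in Lemma 1. By (2),
$$2\pi e(E)-2\pi\sum\tau_q=2\pi\big(\chi(M^+)-\chi(M^-)\big).$$
So the absolute difference between $I(\varepsilon)$ and the stated expansion has upper limit at most $C\delta$. This difference does not depend on $\delta$, which can be taken arbitrarily small. ∎

**Proof of the Corollary.** Part 1 follows from Theorem A, since $\varepsilon^{-1}$, $\varepsilon^{-1/2}$ and $\log(1/\varepsilon)$ have different orders of growth.

For part 2, tangency points are nondegenerate, so they persist under small perturbations and $\sum\tau_q/\kappa_q$ varies continuously. Multiply $f$ by a positive function equal to $1$ outside a small neighbourhood of one tangency point $q$. This changes $\kappa_q$ freely, and leaves $\mathcal T$, all the signs $\tau$ and the other values of $\kappa$ unchanged. Hence the condition $\sum\tau_q/\kappa_q\ne0$ is open and dense.

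For part 3, take the frame $\partial_x,\ (\sin y-P(x))\partial_y$ on $(\mathbb R/2\pi\mathbb Z)^2$. Here $P$ has exactly two critical points $x_{\max}$ and $x_{\min}$, both nondegenerate, with values $\frac12$ and $-\frac12$. Then (H0) holds.

There are two tangency points over $x_{\max}$, with $\tau_q=1$, and two over $x_{\min}$, with $\tau_q=-1$. At all four, $\kappa_q=|\cos y|=\sqrt3/2$ and $a_q=\pm P'''/(3P'')$. Theorem A gives
$$\lim_{\varepsilon\to0}I(\varepsilon)=\frac{\pi^2}{3\varpi^2}\left[\Big(\frac{P'''(x_{\min})}{P''(x_{\min})}\Big)^2-\Big(\frac{P'''(x_{\max})}{P''(x_{\max})}\Big)^2\right].$$
The two ratios can be prescribed arbitrarily. ∎

## 7. The Euler number without genericity

**The function $\sigma$ is well defined.** Off $Z$ it is the sign of $h$. At $q\in Z$, choose coordinates centred at $q$ with $V=\partial_x$. Then $\Delta$ is locally generated by $\partial_x$ and a field $f\partial_y$, and $h$ is $f$ times a nonvanishing function.

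The vector fields whose $\partial_y$-component, restricted to the $x$-axis, is flat at $0$ form a Lie algebra. Bracket generation therefore forces $f(x,0)$ to have finite order $k$ at $0$.

For any other field of $\Delta$ not vanishing at $q$, the integral curve through $q$ has $x=\alpha t+O(t^2)$ with $\alpha\ne0$, and $y=O(t^{k+1})$. So $k$ and $\sigma(q)$ do not depend on $V$. Moreover, **$\sigma(q)$ is the average of the signs of $h$ just before and just after $q$** along any such curve.

We write $\int\sigma\,d\chi_c=\chi_c(\{\sigma=1\})-\chi_c(\{\sigma=-1\})$. Integration against $\chi_c$ is additive and satisfies Fubini's theorem for compactly supported subanalytically constructible functions [10, 11]. Dutertre and Fukui [7] used it to obtain related degree formulas for stable maps.

**Proof of Theorem C.**

*Step 1: $dh\ne0$ on $Z$.* Where $\Delta$ is transverse to $Z$, we have $\sigma=0$. Near any other point $q\in Z$, in the coordinates above, $Z$ is a graph $y=\varphi(x)$, where $\varphi$ has finite order $k\ge2$ at $0$. So there are finitely many such points, and
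$$\int\sigma\,d\chi_c=\chi(M^+)-\chi(M^-)+\sum_{q\in Z}\sigma(q).$$

Approximate $\mathfrak f$ by a morphism satisfying (H0). The sets $M^\pm$ change by an isotopy. Near $q$, after straightening the perturbed field $V$, the singular set is the graph of a function $\tilde\varphi$ close to $\varphi$. The tangency points are the critical points of $\tilde\varphi$, which are nondegenerate.

At a minimum, $\tau$ is the sign of $h$ below the graph, and at a maximum it is the opposite sign. Minima and maxima alternate. So the sum of these values of $\tau$ depends only on the signs of $\varphi'$ on the two sides of $0$, and it equals $\sigma(q)$. Formula (2) for the perturbed structure now gives the claim.

*Step 2: the analytic case.* Neither side of the formula depends on the metric of $E$ or on the area form. Choose analytic metrics on $E$ and $TM$, so that $h$ is analytic. The order $k$ is locally bounded, so $\sigma$ is constructible.

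Near $Z$, let $L\subset E$ be the eigenline of the larger eigenvalue of $\mathfrak f^*\mathfrak f$. Then $\mathfrak f(L)$ is an analytic line field. In a small neighbourhood of $Z$, the function $h$ is not constant on any arc of a leaf of this field.

Near $Z$, let $\mathfrak g$ be the morphism that kills $L$, maps $L^\perp$ to $\mathfrak f(L)^\perp$, and satisfies $\det(\mathfrak f+\eta\mathfrak g)=h+\eta$. Extend $\mathfrak g$ to $M$ by multiplying it by a cut-off function with values in $[0,1]$, equal to $1$ near $Z$.

Take $\eta>0$ small, with $-\eta$ a regular value of $h$. Then $\mathfrak f+\eta\mathfrak g$ is bracket generating, its singular set is $\{h=-\eta\}$, and Step 1 applies to it. Its function $\sigma_\eta$ is constructible and equals $\sigma$ outside $\Sigma=\{-\eta\le h\le0\}$. It remains to show that
$$\int_\Sigma(\sigma-\sigma_\eta)\,d\chi_c=0 .$$

Cover $Z$ by the interiors of finitely many closed analytic flow boxes $R_1,\dots,R_n$ for $\mathfrak f(L)$, whose two transverse ends miss $Z$. This is possible because the zeros of $h$ on each leaf are isolated. For small $\eta$, the boxes cover $\Sigma$ and their ends miss $\Sigma$.

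On a plaque of $R_i$, the set $\Sigma$ is a finite union of disjoint compact segments, some of which may be points. If such a segment meets $R_j$, it lies in $R_j$, since a leaf can leave $R_j$ only through its ends. Hence the set
$$\Sigma_i=(\Sigma\cap R_i)\setminus\bigcup_{j<i}R_j$$
meets each plaque of $R_i$ in a union of whole segments.

Subdivide one such segment by points $t_0<\dots<t_m$, including its endpoints and all the zeros of $h$ on it. Let $s_1,\dots,s_m$ be the signs of $h$ on the open subintervals. Let $s_0$ and $s_{m+1}$ be its signs just outside the two ends. The integral of $\sigma$ over the segment is
$$\sum_{j=0}^m\frac{s_j+s_{j+1}}2-\sum_{j=1}^ms_j=\frac{s_0+s_{m+1}}2 .$$
The same computation applies to $\sigma_\eta$. It gives the same value, because $h$ and $h+\eta$ have the same sign outside $\Sigma$.

By Fubini's theorem, $\int_{\Sigma_i}(\sigma-\sigma_\eta)\,d\chi_c=0$. Summing over $i$ completes the proof. ∎
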